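\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Persistence of Long Wavelength Spin Waves in the Domain States of a Random Field Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neutron scattering has found the zone-center spin wave of a diluted antiferromagnet to be unaffected by frozen domains. We prove such insensitivity for the harmonic spin waves of the site-diluted lattice model in the limit of weak anisotropy, in three or more dimensions and at every concentration above the percolation threshold. In any metastable state, collinear or not, the spectral weight displaced from the N\'eel dispersion is bounded by the fraction of sites near a domain wall. For domains of size $\xi$, the shift and width due to the walls are at most of order $\xi^{-2}$ at the zone center, and this exponent cannot be improved. The conjectured independence of dimension and type of disorder has a limit: in a weakly anisotropic unfrustrated spin glass, the mode is sharp only in two or more dimensions.
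\end{abstract}

\maketitle

A frozen domain pattern removes the long-range order of a magnet, and might be expected to destroy spin waves longer than the domains. Leheny, Lee, Shirane, and Birgeneau found otherwise~\cite{leheny}. In Mn$_{0.5}$Zn$_{0.5}$F$_2$, which in a field realizes the random field Ising magnet~\cite{aharony}, the zone-center peaks of the domain and N\'eel states agree to within 5\%. They proposed that such modes occur in anisotropic magnets of any dimension and with any type of disorder, and asked for a theory.

Existing theory treats dilution and walls separately. Hydrodynamic and perturbative arguments give well-defined spin waves in an ordered diluted antiferromagnet above two dimensions~\cite{harris,gurarie}, and the analogous eigenvalue problem has been homogenized rigorously for periodic media~\cite{nazarov}. A single wall in a clean continuum is exactly solvable. In a field it reflects magnons totally at the bottom of each branch~\cite{shen}, so walls cannot be treated as weak scatterers. For many walls there are boundary scattering estimates~\cite{bayrakci} and numerical spectra interpreted through the modes of finite domains~\cite{das}. We know of no earlier result that controls dilution and walls together. Here we prove a bound that does so, with no expansion in the vacancy concentration and no assumption about the internal structure of the walls. It covers all concentrations above threshold and a range of wave vectors extending far beyond $1/\xi$. We then show that the bound is optimal at the zone center, and that the proposed universality fails in one dimension.

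We occupy the sites of the hypercubic lattice in $d\ge3$ dimensions independently with probability $x>x_c$, and keep the infinite cluster. The finite clusters are decoupled from it. Each cluster site $r$ carries a classical unit spin $\eta_r{\bf n}_r$, where $\eta_r=\pm1$ labels the sublattice. In units of the exchange,
\begin{align}
E={}&\frac12\sum_{\rm bonds}|{\bf n}_r-{\bf n}_{r'}|^2-\frac K2\sum_r(n^z_r)^2\nonumber\\
&-h\sum_r\eta_rn^z_r+E_{\rm pin}.\label{model}
\end{align}
The term $E_{\rm pin}$ may be zero, and allows for pinning beyond that due to dilution. It is any sum of one-spin and nearest-neighbor terms, with uniformly bounded first and second derivatives, that involves only a set of ``pinned'' spins. We study small oscillations at zero temperature for small $K$. The model is not an exact description of diluted MnF$_2$, whose lattice is body-centered and whose anisotropy is dipolar. It does retain the strong dilution, the random field, and the freedom of spins to rotate in a wall.

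By a metastable state we mean any configuration with zero torque and nonnegative Hessian ${\cal H}$ that is statistically homogeneous. That is, the joint distribution of dilution, $\eta$, pinning, and spins is translation invariant, the overall sign of $\eta$ being chosen at random. Fields are homogeneous random fields times $e^{i{\bf q}\cdot r}$, with ${\bf q}$ measured from the antiferromagnetic zone center. We write $\langle b\rangle$ for the mean per spin and $\langle f,g\rangle=\langle f^*\cdot g\rangle$. The gradient $\nabla$ takes differences along the bonds of the cluster, and $L=\nabla^\dagger\nabla$. At an unpinned site the equilibrium condition is
\begin{align}
&L{\bf n}-Kn^z\hat{\bf z}-h\eta\hat{\bf z}=\mu{\bf n},\nonumber\\
&\mu=V-K(n^z)^2-h\eta n^z,\label{equil}
\end{align}
where $V_r=\frac12\sum_{r'}|{\bf n}_r-{\bf n}_{r'}|^2$, summed over neighbors. For deviations $f,g$ perpendicular to ${\bf n}$ and vanishing at pinned sites,
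\begin{equation}
\langle f,{\cal H}g\rangle=\langle\nabla f,\nabla g\rangle-K\langle f^z,g^z\rangle-\langle f,\mu g\rangle.\label{hess}
\end{equation}

Small oscillations obey $i\dot f=\sigma{\cal H}f$, where $\sigma=-i\eta\,{\bf n}\times$ is Hermitian and $\sigma^2=1$. Let $\hat{\bf e}=(\hat{\bf x}-i\hat{\bf y})/\sqrt2$, and let $p$ be the part of $\hat{\bf e}e^{i{\bf q}\cdot r}$ perpendicular to ${\bf n}_r$. The transverse staggered susceptibility is ${\cal G}(z)=\langle p,({\cal H}-z\sigma)^{-1}p\rangle$. In the standard Hermitian form of the dynamics~\cite{gurarie}, with $M={\cal H}^{1/2}\sigma{\cal H}^{1/2}$ and $a={\cal H}^{1/2}\sigma p$,
\begin{equation}
z{\cal G}(z)=\langle a,(M-z)^{-1}a\rangle-\langle p,\sigma p\rangle.
\end{equation}
Thus $\nu(d\omega)=\omega\,{\rm Im}\,{\cal G}(\omega+i0)\,d\omega/\pi$ is the spectral measure of $M$ in the vector $a$. This is the energy-weighted transverse neutron intensity, with negative $\omega$ describing the opposite circular polarization. Its total mass is bounded even when the walls have zero modes.

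The result involves two constants that depend only on $d$ and $x$, the susceptibility $\chi$ and the stiffness $\rho$, both constructed below. Put
\begin{align}
&\lambda=K^{-1/2},\qquad \Delta=(K/\chi)^{1/2},\nonumber\\
&\omega_q=[(K+\rho q^2)/\chi]^{1/2},\qquad\Omega_\pm=h\pm\omega_q.
\end{align}
Fix any $\Lambda\ge3$, and let $0\le h\le\Delta$ and $q\lambda\le\Lambda$. Choose a relative resolution $\gamma$ and a tilt tolerance $\tau$, both in $(0,1)$. Let $I_\pm$ be the window $|\omega-\Omega_\pm|\le\gamma\Delta$, and let $I_{\rm out}$ be the part of $[-\Lambda\Delta,\Lambda\Delta]$ outside both windows.

Write ${\bf m}=(n^x,n^y)$, and let $s=\pm1$ be the sign of $n^z$. Call a spin a {\it defect} if it is pinned, has $|{\bf m}|>\tau$, or has a neighbor of opposite $s$. Measuring distances in the maximum norm, let $\phi$ be the fraction of lattice sites within
\begin{equation}
\ell=\lambda\,(\gamma^{-1/2}+q\lambda/\gamma)\label{ell}
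\end{equation}
of a defect, and put $\epsilon^2=\phi+\tau^2/\gamma^2$. {\it Then every metastable state satisfies}
\begin{align}
\nu(I_{\rm out})&\le C\epsilon^2+o(1),\label{main1}\\
\Big|\nu(I_\pm)-\frac{\omega_q\pm h}{2\chi\omega_q}\Big|&\le C\epsilon+o(1).\label{main2}
\end{align}
Throughout, $C$ depends only on $d$, $x$, $\Lambda$, and the bound on the pinning. The terms $o(1)$ vanish as $K\to0$, uniformly in the state, $h$, ${\bf q}$, $\tau$, and in $\gamma$ bounded away from zero. In the N\'eel state $\phi=0$ for every $\tau$, so these bounds prove the hydrodynamic dispersion. In a domain state they give the same lines with the same intensities, up to errors fixed by the static structure alone.

The proof constructs approximate modes that vanish near the walls, and uses stability to show that the walls cannot disturb them. We may assume that $\tau$ is below a small constant, since otherwise the bounds are trivial. We use the norm
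\begin{equation}
\|f\|_*^2=\|\nabla f\|^2+K\|f\|^2.
\end{equation}
We need one fact about percolation for $x>x_c$~\cite{drs}. Except with a probability that decays faster than any power of $R$, a cube of radius $R$ meets the unique infinite cluster, and all of its sites that belong to clusters of diameter at least $R/10$ are connected to each other inside the concentric cube of radius $2R$. We call a homogeneous field {\it quenched} if it depends only on the dilution and $\eta$.

We first show that the local imbalance of the sublattices is the source of a quenched current $F^0$ on the cluster with all moments finite,
\begin{equation}
\nabla^\dagger F^0=\eta.\label{flow}
\end{equation}
Write the indicator of the infinite cluster as a telescoping sum of the indicators that $r$ is connected to distance $R$. This expresses it as its mean $P$ plus a sum $\sum_{R\ge0}Y^R_r$ of centered terms. Each $Y^R_r$ depends only on sites within $R$ of $r$, and by the fact above its moments decay faster than any power of $R$.

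On the full lattice, the source $P\eta$ is carried by the bounded current $P\nabla\eta/4d$. The remaining source is carried by $\sum_{R,r'}\nabla G(r-r')\eta_{r'}Y^R_{r'}$, where $G$ is the lattice Green function. Its gradient is square summable because $d\ge3$. For each $R$, the sum over $r'$ splits into $(2R+1)^d$ sums of independent terms. The Marcinkiewicz--Zygmund inequality therefore bounds its $L^k$ norm, for $k\ge2$, by $C_k(2R+1)^d\|Y^R\|_{L^k}$, which is summable in $R$.

Now let $\pi(r)$ be the cluster site nearest to $r$, with ties broken lexicographically. Let $R_r$ be the smallest radius about $r$ within which $\pi(r)$ is connected to $\pi(r')$ for all lattice neighbors $r'$. All moments of $R_r$ are finite. Reroute the current of each lattice bond along such a connection, chosen by a fixed rule. This moves each source from $r$ to $\pi(r)$, which changes nothing because the total source vanishes off the cluster. By the Minkowski and Schwarz inequalities, the $L^k$ norm of the new current is at most $C\sum_r{\rm Prob}(R_0\ge|r|)^{1/2k}$ times the $L^{2k}$ norm of the old one. This proves Eq.~(\ref{flow}).

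We next isolate the rare regions in which the imbalance is large. Tile the lattice, with a uniformly random offset, by cubes $Q$ of side $N=\lfloor c_0/\Delta\rfloor$, and let $3Q$ be the concentric cube of side $3N$. The weight
\begin{equation}
w_r=\sum_{r':\,|r-r'|\le R_{r'}}(2R_{r'}+1)^d
\end{equation}
has all moments finite. Let $|F^0|_r$ be the sum of the absolute currents on the bonds at $r$. Call $Q$ good if $R_r\le N$ throughout $Q$, and the averages of $|F^0|^{2d}$ and $w^{d+1}$ over $3Q$ are at most twice their expectations. Let $B$ be the union of the other tiles. By the ergodic theorem and the moment bounds, a tile is good with probability $1-o(1)$. The fraction of sites within $\ell$ of $B$ is therefore $o(1)$.

Extend a field $f$ from the cluster to the lattice by $\tilde f_r=f_{\pi(r)}$, and put $\alpha=2d/(d+1)$. In a good tile, summing along the connecting paths gives
\begin{equation}
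\sum_Q|\nabla\tilde f|^\alpha\le C\sum_{3Q}w|\nabla f|^\alpha,
\end{equation}
with the full lattice gradient on the left. The same bound holds without gradients. The Sobolev inequality for a cube bounds the volume-normalized $L^{2d/(d-1)}$ norm of $\tilde f$ by $C$ times the normalized $L^\alpha$ norms of $\tilde f$ and $N\nabla\tilde f$. Using H\"older's inequality once for $|F^0|$ and once for $w$, we obtain
\begin{equation}
\sum_Q|F^0|^2|f|^2\le C\sum_{3Q}(|f|^2+N^2|\nabla f|^2),
\end{equation}
with $C$ independent of $c_0$. If $f$ vanishes on $B$, this holds in every tile and can be averaged. Equation~(\ref{flow}) gives
\begin{equation}
|\langle f,\eta g\rangle|\le\|\nabla f\|\,\big\||F^0|g\big\|+\|\nabla g\|\,\big\||F^0|f\big\|.
\end{equation}
Fixing $c_0$ small, we conclude that for $f,g$ vanishing on $B$,
\begin{align}
h|\langle f,\eta g\rangle|\le{}&\tfrac14(\|\nabla f\|^2+\|\nabla g\|^2)\nonumber\\
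&+CK(\|f\|^2+\|g\|^2).\label{form}
\end{align}
Rescaling $f$ and $g$ also gives $h|\langle f,\eta g\rangle|\le C\|f\|_*\|g\|_*$.

The approximate modes are built by the corrector method of homogenization~\cite{nazarov,kv}. Let $F$ be the orthogonal projection of $F^0$ onto the closure of the gradients of bounded quenched fields. Let $D^i=\nabla r_i$ be the indicator of cluster bonds in direction $i$, and let $J^i$ be its component orthogonal to those gradients. Then
\begin{align}
&\nabla^\dagger F=\eta,\qquad\nabla^\dagger J^i=0,\qquad\langle F,J^i\rangle=0,\nonumber\\
&\|F\|^2=\chi,\qquad\langle D^k,J^i\rangle=\rho\,\delta_{ik}.\label{const}
\end{align}
The second line defines $\chi$ and, by cubic symmetry, $\rho$. Equation~(\ref{flow}) shows that $0<\chi<\infty$. For $\delta>0$, choose bounded real quenched fields $\psi,\psi_i$ with $\|\nabla\psi-F\|\le\delta$ and $\|D^i+\nabla\psi_i-J^i\|\le\delta$.

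A quenched field with zero gradient is constant, since the cluster is unique and the disorder is ergodic. For any square integrable quenched $b$, the difference $b-\langle b\rangle$ is thus a divergence $\nabla^\dagger A$ plus a remainder of arbitrarily small norm. Consequently, for fixed $b$ and all homogeneous $g$,
\begin{equation}
|\langle g,b-\langle b\rangle\rangle|\le o(1)\,\lambda\|g\|_*.\label{avg}
\end{equation}
Here $g$ may depend on the dilution in any way. This matters because the dilution pins the walls.

Smooth the indicator of the set farther than $\ell/2$ from the defects and $B$, using a kernel of range $\ell/4$. The resulting function $0\le\theta\le1$ vanishes within $\ell/4$ of them and equals one beyond $3\ell/4$. Its $k$th derivatives are at most $C\ell^{-k}$ for $k\le3$. Those of $\Theta=\theta e^{i{\bf q}\cdot r}$ are at most $CK^{k/2}$. For $\omega=\pm\omega_q$, with repeated indices summed, define
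\begin{equation}
u_\pm=\Theta+\psi_i\,\partial_i\Theta+\omega s\psi\,\Theta.\label{trial}
\end{equation}
The sign $s$ does not change across any bond that touches the support of $\Theta$. Hence
\begin{equation}
\nabla u_\pm=\partial_i\Theta\,J^i+\omega s\Theta F,
\end{equation}
up to an error of norm $[C\delta+o(1)]\sqrt K$.

Let $\simeq$ denote equality up to $[C\delta+o(1)]\sqrt K\|g\|_*$. For a bond field $A$, and a function $\Phi$ evaluated at the forward end of each bond,
\begin{equation}
\langle\nabla g,\Phi A\rangle=\langle g,\Phi\nabla^\dagger A\rangle-\langle g,A_k\nabla_k\Phi\rangle.
\end{equation}
We use this identity and then replace $J^i_k$, $F_k$, $\eta\psi_i$, and $\eta\psi$ by their means. In each case the factor multiplying the quenched field is $g^*$ times a function of size $CK$ and gradient $CK^{3/2}$, so Eq.~(\ref{avg}) permits the replacement. Since $\langle\eta\psi_i\rangle=\langle F,\nabla\psi_i\rangle$ and $\langle\eta\psi\rangle=\chi+O(\delta)$,
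\begin{align}
\langle\nabla g,\partial_i\Theta J^i\rangle\simeq{}&-\rho\langle g,\partial^2\Theta\rangle,\nonumber\\
\omega\langle\nabla g,s\Theta F\rangle\simeq{}&\omega\langle g,s\eta\Theta\rangle-\omega\langle F,D^i\rangle\langle g,s\partial_i\Theta\rangle,\nonumber\\
\omega\langle g,s\eta u_\pm\rangle\simeq{}&\omega\langle g,s\eta\Theta\rangle+\chi\omega^2\langle g,\Theta\rangle\nonumber\\
&+\omega\langle F,\nabla\psi_i\rangle\langle g,s\partial_i\Theta\rangle.
\end{align}
Add the first two relations and subtract the third. The terms in $\partial_i\Theta$ drop out because $\langle F,D^i+\nabla\psi_i\rangle=O(\delta)$, which leaves
\begin{equation}
\langle g,(L+K-\omega s\eta)u_\pm\rangle\simeq\langle g,(K-\chi\omega^2-\rho\partial^2)\Theta\rangle.
\end{equation}

The function on the right is $-\rho e^{i{\bf q}\cdot r}(2iq_i\partial_i\theta+\partial^2\theta)$. By Eq.~(\ref{ell}) its modulus is at most $C\gamma K$, and it is nonzero on a fraction at most $C\phi+o(1)$ of the spins. Now let $\delta\to0$ sufficiently slowly with $K$. Then $\|u_\pm\|_*\le C\sqrt K$, $\|u_\pm-\Theta\|=o(1)$, and
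\begin{multline}
|\langle g,(L+K\mp\omega_qs\eta)u_\pm\rangle|\\
\le[C\gamma\sqrt\phi+o(1)]\sqrt K\,\|g\|_*.\label{res0}
\end{multline}
The combination $U=(u_+-u_-)/2\chi\omega_q$ satisfies $s\eta U=\eta\psi\Theta/\chi$, so Eq.~(\ref{avg}) also gives
\begin{equation}
|\langle g,\Theta-s\eta U\rangle|\le o(1)\,\lambda\|g\|_*.\label{probe}
\end{equation}

The spins are not exactly collinear even far from a wall, and we must control their tilt. Call a field {\it interior} if it vanishes on $B$, at the defects, and at their neighbors. Away from the defects, identify the plane perpendicular to ${\bf n}$ with the $xy$ plane by the smallest rotation taking $s\hat{\bf z}$ to ${\bf n}$. In this frame $\sigma\hat{\bf e}=s\eta\hat{\bf e}$ exactly. We claim that for interior fields
\begin{equation}
|\langle f,({\cal H}-L-K-hs\eta)g\rangle|\le C\tau\|f\|_*\|g\|_*,\label{tilt}
\end{equation}
where $L$ and the norms refer to the rotated components.

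For a real interior scalar $f$, put $X^2=\langle f,Vf\rangle$. Multiply the transverse part $L{\bf m}=\mu{\bf m}$ of Eq.~(\ref{equil}) by $f^2{\bf m}$ and average. On the bonds involved, $|{\bf m}|\le\tau$ and $|\nabla{\bf m}|^2\ge|\nabla{\bf n}|^2/2$. The product rule shows that the left side is at least $X^2/2-2\tau X\|\nabla f\|$. By Eq.~(\ref{form}), the right side is at most
\begin{multline}
\tau^2X^2+C\|f\|_*\big\|n^z|{\bf m}|^2f\big\|_*\\
\le\tau^2X^2+C\|f\|_*(\tau^2\|f\|_*+\tau X).
\end{multline}
For small $\tau$ this gives $X\le C\tau\|f\|_*$. The same holds for vector fields, on replacing $f$ by $|f|$.

Now compare Eq.~(\ref{hess}) with $L+K+hs\eta$. Neighboring rotations differ by at most $C|\nabla{\bf n}|$, so the change of frame alters each gradient by at most $CX$ in norm. The term in $V$ is bounded by the product of the quantities $X$ for $f$ and $g$. The anisotropy terms differ from $K$ by $O(K\tau^2)$. The remaining term $h\langle f,\eta(n^z-s)g\rangle$ is bounded by Eq.~(\ref{form}), since $\|(n^z-s)g\|_*\le C\tau\|g\|_*$. This proves Eq.~(\ref{tilt}).

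From here on, $u_\pm$, $U$, and $\Theta$ carry the polarization $\hat{\bf e}$ in the rotated frame. Write $\bar\epsilon$ for any quantity of the form $C\epsilon+o(1)$. Equations~(\ref{res0}) and (\ref{tilt}) give, for interior $g$,
\begin{equation}
|\langle g,({\cal H}-\Omega_\pm\sigma)u_\pm\rangle|\le\gamma\bar\epsilon\sqrt K\,\|g\|_*.\label{res}
\end{equation}

We can now treat the walls. They may have arbitrarily soft modes, so ${\cal H}^{-1}$ cannot be estimated, and we work at the imaginary frequency $i\Delta$. For any $\zeta$ of unit norm put
\begin{equation}
f=\sigma{\cal H}^{1/2}(M+i\Delta)^{-1}\zeta.
\end{equation}
Then $\langle f,{\cal H}f\rangle\le1$, and $\|f\|\le C\lambda$ because ${\cal H}$ is bounded. Choose an angle $\beta_r$ with $|\nabla\beta|\le C/\lambda$, equal to zero within $\lambda/16$ of the defects and $B$ and to $\pi/2$ beyond $\lambda/8$. Put $g=f\sin\beta$ and $g'=f\cos\beta$.

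In the sum of the energies of $g$ and $g'$, each matrix element of ${\cal H}$ is multiplied by $\cos(\beta_r-\beta_{r'})=1+O(K)$. This is the usual localization formula~\cite{cycon}. Stability gives $\langle g',{\cal H}g'\rangle\ge0$, and therefore
\begin{equation}
\langle g,{\cal H}g\rangle\le\langle f,{\cal H}f\rangle+CK\|f\|^2\le C.
\end{equation}
Since $g$ is interior, Eq.~(\ref{tilt}) and Eq.~(\ref{form}), applied to $g$ and $sg$, give
\begin{equation}
\langle g,{\cal H}g\rangle\ge(\tfrac12-C\tau)\|\nabla g\|^2-CK\|g\|^2.
\end{equation}
Thus $\|g\|_*\le C$. Moreover, $g=f$ on the support of $\Theta$ and its neighbors.

Set $y_\pm={\cal H}^{1/2}u_\pm$, so that
\begin{equation}
(M-\Omega_\pm)y_\pm={\cal H}^{1/2}\sigma({\cal H}-\Omega_\pm\sigma)u_\pm.
\end{equation}
Inserting $g$ in Eq.~(\ref{res}) and taking the supremum over $\zeta$ yields
\begin{equation}
\Big\|\frac{M-\Omega_\pm}{M-i\Delta}\,y_\pm\Big\|\le\gamma\bar\epsilon\sqrt K.
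\end{equation}
Outside $I_\pm$ we have $|\omega-\Omega_\pm|/|\omega-i\Delta|\ge\gamma/C$. The spectral component of $y_\pm$ outside $I_\pm$ thus has norm at most $\bar\epsilon\sqrt K$. In the same way, Eq.~(\ref{probe}) and $\|p-\Theta\|\le\bar\epsilon$ give $|\langle f,p-\sigma U\rangle|\le\bar\epsilon\lambda$, that is,
\begin{equation}
\Big\|\frac{\Delta}{M-i\Delta}\Big(a-\frac{y_+-y_-}{2\chi\omega_q}\Big)\Big\|\le\bar\epsilon.\label{decomp}
\end{equation}
On $I_{\rm out}$ and $I_\pm$, the multiplier $\Delta/|\omega-i\Delta|$ is at least $1/C$. Projecting Eq.~(\ref{decomp}) onto $I_{\rm out}$ proves Eq.~(\ref{main1}). Projecting it onto $I_\pm$ gives
\begin{equation}
\nu(I_\pm)^{1/2}=\|y_\pm\|/2\chi\omega_q+O(\bar\epsilon).\label{weight}
\end{equation}

It remains to find $\|y_\pm\|$. Equation~(\ref{res}) evaluates $\langle u_+,{\cal H}u_-\rangle$ both as $\Omega_-\langle u_+,\sigma u_-\rangle$ and as $\Omega_+\langle u_+,\sigma u_-\rangle$, up to $O(\bar\epsilon K)$. Hence $\langle u_+,\sigma u_-\rangle=O(\bar\epsilon\sqrt K)$. Since $\langle u_\pm,\Theta\rangle=1+O(\bar\epsilon)$, Eq.~(\ref{probe}) with $g=u_\pm$ gives $\langle u_\pm,\sigma u_\pm\rangle=\pm2\chi\omega_q+O(\bar\epsilon\sqrt K)$. A last use of Eq.~(\ref{res}) gives
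\begin{equation}
\|y_\pm\|^2=2\chi\omega_q(\omega_q\pm h)+O(\bar\epsilon K).
\end{equation}
With Eq.~(\ref{weight}), this is Eq.~(\ref{main2}), and the proof is complete.

To apply the result we need the static structure. The measured elastic profile~\cite{leheny} corresponds to correlations $e^{-r/\xi}$, which for sharp, isotropically oriented walls implies a wall area $1/\xi$ per unit volume~\cite{debye}. For fixed $h/\Delta<1$, the tilt of a continuum wall decays exponentially over a length of order $\lambda$~\cite{shen}. These facts motivate a definition. A family of states has {\it domain size at least $\xi$} if, for each fixed $\ell/\lambda\ge1$ and $\tau$,
\begin{equation}
\phi\le C[\ell+\lambda\ln(1/\tau)]/\xi+o(1).\label{geom}
\end{equation}

If $\xi/\lambda\to\infty$ as $K\to0$, however slowly, then $\phi\to0$ for each $\gamma$ and $\tau$. The spectrum on the scale $\Delta$ then converges to that of the N\'eel state, in both position and intensity. If $\xi/\lambda$ is large but fixed, take $\tau=\gamma(\lambda/\xi)^{1/2}$ and $\gamma=\kappa\Gamma/\Delta<1$, where $\kappa\ge1$ and
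\begin{equation}
\Gamma=\Delta\,(\lambda/\xi)^2\,(1+q\xi).\label{width}
\end{equation}
Equation~(\ref{main1}) bounds the weight farther than $\kappa\Gamma$ from the N\'eel lines by
\begin{equation}
C\kappa^{-1/2}+C(\lambda/\xi)\ln(\xi/\lambda)+o(1).
\end{equation}
The walls therefore shift and broaden the lines by at most a multiple of $\Gamma$. For $q\xi\gg1$ this has the form of the boundary scattering rate, group velocity over domain size~\cite{bayrakci}. At $q\sim1/\xi$, where the analogy with relaxor ferroelectrics suggested overdamping~\cite{leheny}, the bound merely levels off at its smallest value.

States obeying Eq.~(\ref{geom}) exist at every $x>x_c$. Take any collinear pattern whose walls satisfy it, and apply a pinning field of strength $4d+2$ along $s\hat{\bf z}$ at the wall sites and on $B$. This field exceeds $V\le4d$, and Eq.~(\ref{form}) controls the random field on the other sites. Hence ${\cal H}\ge0$ when $h/\Delta$ is below a constant.

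A solvable case shows that the zone-center bounds are optimal. Take $x=1$, so that $\chi=1/4d$ and $\rho=1$. Divide the lattice, with a random offset, into slabs of $\xi$ layers with alternating $s$. Use $E_{\rm pin}$ to replace the bonds between slabs by Ising bonds $n^z_rn^z_{r'}$. For polarization $\hat{\bf e}$ the Hessian is $2d+K-T+h\sigma$, where $T$ is the adjacency matrix within a slab. Since $T$ anticommutes with $\sigma$, we have $\|T-h\sigma\|^2\le4d^2+h^2$, and the state is stable for $h\le\Delta$. At $q=0$ the same anticommutation gives
\begin{equation}
{\cal G}(h+z)=\sum_{j\ \rm odd}W_j\,\frac{2d+K+t_j}{(2d+K)^2-t_j^2-z^2}.
\end{equation}
Here $t_j=2d-2+2\cos[\pi j/(\xi+1)]$, and $W_j\to8/\pi^2j^2$ is the weight of the constant function in the $j$th standing wave. The term linear in $\sigma$ averages to zero along the walls. As $K\to0$ the lines lie at $h\pm\omega_{\pi j/\xi}$, so they are displaced and spread by amounts of order $\Delta\lambda^2/\xi^2$. For $\lambda^2/\xi^2\ll\gamma\ll1$, the lines with $j\gtrsim\xi\sqrt\gamma/\lambda$ fall outside the windows and carry a weight of order $\lambda/(\xi\sqrt\gamma)=\ell/\xi$. Both Eq.~(\ref{main1}) and Eq.~(\ref{width}) are thus attained up to constants.

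Two issues remain open. The first is quantitative. In physical units, the zone-center scale is $v^2/2\Delta\xi^2$, with $v$ the spin wave velocity. The values $\Delta=0.27$ meV and $\xi=137$ \AA\ of Ref.~\cite{leheny}, with an assumed $v=5$ meV\,\AA, give about 2.5 $\mu$eV against a mode energy of 520 $\mu$eV. This is only an illustration. We have evaluated neither $C$ nor the rate of the $o(1)$ terms, which include the width due to dilution itself, and so we do not derive the measured 5\%. The second issue is the statics. Equations~(\ref{main1}) and (\ref{main2}) hold for every metastable state, but we have not proved that field cooling produces states obeying Eq.~(\ref{geom}).

Finally, we test whether the sharpness of the mode is independent of dimension and type of disorder. In Eq.~(\ref{model}), take the full lattice in any dimension, set $h=E_{\rm pin}=0$, and let the $\eta_r$ be independent random signs. This is the easy-axis Mattis spin glass, which for $d=1$ is the $\pm J$ chain. At $K=0$ its spin waves are known to be anomalous below two dimensions~\cite{stinchcombe,gurarie}. We show that opening a small gap does not cure this.

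In the ground state ${\bf n}=\hat{\bf z}$, let $G_K=(L+K)^{-1}$, with kernel $G_r$. Then $0\le G_r\le G_0$, $\sum_rG_r=1/K$, and $M^{-1}=G_K^{1/2}\eta G_K^{1/2}$. At $q=0$, the normalized line shape $K\nu(d\omega)/\omega^2$ is the spectral measure of $M$ in the constant function. Its moments of $\omega^{-2k}$ are $m_k=K^{-1}\langle1,\eta(G_K\eta)^{2k-1}1\rangle$. Averaging over the signs gives $m_1=G_0/K$ and
\begin{equation}
\frac{m_2}{m_1^2}-1=\frac K{G_0^2}\Big(\sum_rG_r^3+G_0\sum_rG_r^2-2G_0^3\Big).\label{var}
\end{equation}
This relative variance is at most $2K\sum_rG_r^2/G_0$. In Fourier space one sees that $K\sum_rG_r^2\to0$ for $d\ge3$. For $d=2$ it stays bounded while $G_0$ diverges. The line therefore becomes sharp as $K\to0$ for all $d\ge2$.

For $d=1$, $G_r$ approaches $e^{-|r|\sqrt K}/2\sqrt K$, and Eq.~(\ref{var}) tends to $\frac13+\frac12=\frac56$. This variance does not come from a tail of vanishing weight. The average of six signs is bounded by the sum over their 15 pairings, and each pairing gives a connected graph with three vertices and five factors of $G$. Summing two factors along a spanning tree and bounding the others by $G_0$ gives $m_3\le15m_1^3$. With this bound, collapse of the line onto a single pair of frequencies would force the variance to vanish. The chain thus has a gap but no single sharp zone-center mode. Weak anisotropy alone does not guarantee such a mode, since the uncompensated moment must also average out over the length $\lambda$. In the diluted antiferromagnet with $d\ge3$ it does, and the mode then survives in every metastable state with domains much larger than $\lambda$.

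\end{document}
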